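\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ka}{\kappa}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname*{Res}}
\newcommand{\pf}{\noindent\underline{\emph{Proof:}}\ }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Quantum-classical duality for elliptic spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We establish the quantum-classical duality for elliptic $R$-matrices. The quantum model is the periodic inhomogeneous $\ZZ_n$ Baxter-Belavin chain on $N$ sites, which is the XYZ chain for $n=2$. The classical one is the elliptic $N$-body Ruijsenaars-Schneider model. As usual, inhomogeneities become coordinates and eigenvalues of the quantum Hamiltonians become velocities. The eigenvalues of the Lax matrix $L(u)$, however, have to be replaced by the monodromy of the difference equation $\Psi(u+N\hbar/n)=L(u)\Psi(u)$. For all $n$ and $N$ and every non-torsion $\hbar$ we find a condition on this monodromy that is necessary and sufficient for a set of velocities to come from an eigenstate. The proof does not use the Bethe ansatz. We also compute the monodromy on solutions of the elliptic nested Bethe equations with arbitrary twist parameters, and we derive the duality between the elliptic Gaudin and Calogero-Moser models.
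\end{abstract}

\section{Introduction}

Quantum-classical (QC) duality describes the spectrum of a spin chain in terms of a classical many-body system. Its first instances concerned the Toda chain \cite{GiK} and the Gaudin and Calogero-Moser models \cite{MTV}. The relation between XXX chains and the rational Ruijsenaars-Schneider (RS) model appeared in \cite{AKLTZ,GaK} and was proved by the nested Bethe ansatz in \cite{GZZ}. It has been carried over to supersymmetric chains \cite{TZZ}, to XXZ chains \cite{BLZZ} and to other root systems \cite{KSS}.

Our starting point is the theorem of Beketov, Liashyk, Zabrodin and Zotov \cite{BLZZ}. Take the $GL(n)$ XXZ chain with inhomogeneities $q_1,\dots,q_N$ and twist $\mathrm{diag}(V_1,\dots,V_n)$. Let $H_1,\dots,H_N$ be the residues of its transfer matrix on a Bethe state with occupation numbers $M_1,\dots,M_n$. Then the trigonometric RS Lax matrix
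\begin{equation}
L_{ij}=\frac{H_j}{\sinh(q_i-q_j+\hbar)}
\end{equation}
has the eigenvalues $V_ae^{-(M_a-1)\hbar},V_ae^{-(M_a-3)\hbar},\dots,V_ae^{(M_a-1)\hbar}$, $a=1,\dots,n$. Thus all Bethe states of a given weight lie on one level set of the classical integrals of motion.

The extension to elliptic $R$-matrices is listed as an open problem in the review \cite{Zab}. There are two obstacles. The usual Bethe ansatz for the elliptic chain exists only when $n$ divides $N$. More seriously, the literal analogue of the statement above is false: the quantum spectrum does not lie on finitely many level sets of the elliptic RS Hamiltonian (see the end of Section 3).

In this paper we solve the problem for the periodic Baxter-Belavin chain. The elliptic Lax matrix $L(u)$ depends on a spectral parameter $u$. We replace its eigenvalue problem by the difference equation
\begin{equation}\label{lax}
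\Psi(u+\ka)=L(u)\Psi(u),\qquad \ka=\frac{N\hbar}{n}.
\end{equation}
The rank $n$ of the chain enters only through the step $\ka$. Suppose that (\ref{lax}) has an entire fundamental solution $G(u)$ which, up to explicit factors, is multiplied by constant matrices $A$ and $B$ along the two periods of the elliptic curve. Put $r=N/\gcd(n,N)$. Our main result, Theorem \ref{main}, is:
\begin{quote}
\emph{$(H_1,\dots,H_N)$ is a joint eigenvalue of the quantum Hamiltonians if and only if there is such a solution for which each of $A^r$, $B^r$ is a unipotent matrix times a root of unity.}
\end{quote}
The condition amounts to a system of polynomial equations for the $H_j$. Theorem \ref{twist} is the counterpart of the result of \cite{BLZZ} for arbitrary twists: on solutions of the elliptic Bethe equations the eigenvalues of the monodromy are explicit, and they encode the twist parameters with multiplicities equal to the occupation numbers. Theorem \ref{gaudin} treats the Gaudin limit. We do not consider torsion values of $\hbar$, the discrete twists of the Baxter-Belavin chain, or multiplicities in the quantum spectrum.

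The closest earlier work is Koroteev's \cite{Kor}. For elliptic difference opers with components of degree one, which means $N=n$ in our notation, he obtains a difference equation whose matrix is the elliptic RS matrix. He also gives a differential analogue and analyses the two-site XYZ chain. The case $N=n$ of Theorem \ref{twist} is close to his construction. For $n=1$ the formula $L(u)=G(u+\ka)G(u)^{-1}$ is Hasegawa's factorization \cite{Has}. Monodromy of difference equations on elliptic curves was studied by Krichever \cite{Kri}. The fusion relations used below are known \cite{Hao}. Other descriptions of the XYZ spectrum are given in \cite{NT,Qsys}.

The proof has three parts. Fusion shows that $G$ exists. The Lax matrix with operator entries preserves a finite-dimensional space of theta functions of the $q_j$, much as Dunkl-Cherednik operators preserve spaces of polynomials, and this leaves only countably many possibilities for the eigenvalues of the monodromy. Finally, a dimension count on the variety of commuting nilpotent matrices identifies these eigenvalues and gives the converse.

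\section{Elliptic Ruijsenaars-Schneider model}

Let $\Lambda=\ZZ+\tau\ZZ$ with $\mathrm{Im}\,\tau>0$, let $E=\CC/\Lambda$, and write $\ee(x)=e^{2\pi ix}$. The odd theta function is normalized by $\theta'(0)=1$, and
$$
\theta(z+1)=-\theta(z),\qquad \theta(z+\tau)=-\ee(-z-\tau/2)\,\theta(z),\qquad
\phi(z,u)=\frac{\theta(z+u)}{\theta(z)\theta(u)} .
$$
Consider a function of $z$ with multipliers $1$ and $\ee(-u)$ along $1$ and $\tau$, where $u\notin\Lambda$, and with at most simple poles. It equals the sum of the functions $\phi(z-z_j,u)$ over its poles $z_j$ modulo $\Lambda$, weighted with the residues.

Throughout, $n,N\ge2$ and
$$
d=\gcd(n,N),\qquad r=N/d,\qquad \ka=N\hbar/n,\qquad q_{ij}=q_i-q_j .
$$
Unless stated otherwise, $\hbar$ is \emph{non-torsion}, that is, $\hbar\notin\mathbb Q\Lambda$. Also $q=(q_1,\dots,q_N)$ is in \emph{general position}: $q_{ij}\notin\Lambda$ and $q_{ij}+\hbar\notin\Lambda$ for $i\ne j$. We put $\bar q=\frac1N\sum_j q_j$ and $Q=\mathrm{diag}(q_j-\bar q)$.

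The Lax matrix of the model \cite{Rui} is
\begin{equation}\label{L}
L_{ij}(u)=\phi(q_{ij}+\hbar,u)\,H_j,\qquad
H_j=\theta(\hbar)\,e^{\eta p_j}\prod_{k\ne j}\frac{\theta(q_{jk}-\hbar)}{\theta(q_{jk})} .
\end{equation}
The Hamiltonian $\theta(\hbar)^{-1}\sum_jH_j$ gives the velocities $\dot q_j=\eta H_j/\theta(\hbar)$. We use $(q,H)$, with all $H_j\neq0$, as coordinates on the phase space. Every row of $\res_{u=0}L(u)$ equals $h=(H_1,\dots,H_N)$, and
\begin{equation}\label{Lper}
L(u+1)=L(u),\qquad L(u+\tau)=\ee(-\hbar)\,\ee(-Q)L(u)\,\ee(Q).
\end{equation}
The Frobenius determinant formula gives
\begin{equation}\label{detL}
\det L(u)=\frac{\theta(u+n\ka)}{\theta(u)}\;\prod_j\frac{H_j}{\theta(\hbar)}\;\prod_{i\ne j}\frac{\theta(q_{ij})}{\theta(q_{ij}+\hbar)} .
\end{equation}

\medskip\noindent{\bf Factorization and monodromy.}
Put
$$
\chi(u)=\ee\Bigl(-\frac nN\Bigl(u+\frac{(n-1)\ka+\tau}{2}\Bigr)\Bigr),\qquad\text{so that}\quad \chi(u+\ka)=\ee(-\hbar)\chi(u).
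$$
A \emph{factorization} of $L$ is an entire $N\times N$ matrix function $G$ with $\det G\not\equiv0$ such that
\begin{equation}\label{fact}
\begin{gathered}
L(u)=G(u+\ka)\,G(u)^{-1},\\
G(u+1)=G(u)A,\qquad G(u+\tau)=\chi(u)\,\ee(-Q)\,G(u)B
\end{gathered}
\end{equation}
with constant matrices $A,B$. We call $(A,B)$ its \emph{monodromy}.

Computing $G(u+1+\tau)$ in two ways gives $AB=\ee(n/N)BA$. Hence $A^r$ and $B^r$ commute with $A$ and $B$. Fix $r\times r$ matrices with $A_0^r=B_0^r=1$ and $A_0B_0=\ee(n/N)B_0A_0$. They generate the full matrix algebra, and $\det A_0=\det B_0=(-1)^{r-1}$. Splitting $\CC^N$ into joint generalized eigenspaces of $A^r,B^r$, we bring the monodromy by conjugation to the form
\begin{equation}\label{normal}
A=\bigoplus_{k=1}^s\lambda_kA_0\otimes e^{X_k},\qquad
B=\bigoplus_{k=1}^s\nu_kB_0\otimes e^{Y_k}.
\end{equation}
Here $X_k,Y_k$ are commuting nilpotent $m_k\times m_k$ matrices, $\sum m_k=d$, and the pairs $(\lambda_k^r,\nu_k^r)$ are distinct. We call the list $(\lambda_k,\nu_k,m_k)$ the \emph{shape} of the monodromy.

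Multiplying $G$ by $\ee(lu/\ka)$, $l\in\ZZ$, on one of the blocks gives another factorization. The corresponding joint eigenvalue $(\alpha,\beta)$ of $A^r,B^r$ is replaced by
\begin{equation}\label{equiv}
\bigl(\alpha\,\ee(lr/\ka),\ \beta\,\ee(lr\tau/\ka)\bigr).
\end{equation}
Such pairs will be called \emph{equivalent}. They are distinct for distinct $l$, because $\tau\notin\mathbb Q$.

By (\ref{detL}), the divisor on $E$ of $\det G(u)/\prod_{a=0}^{n-1}\theta(u+a\ka)$ is invariant under translation by $\ka$. It is therefore zero, and for some constant $c$
\begin{equation}\label{detG}
\det G(u)=\mathrm{const}\cdot e^{cu}\prod_{a=0}^{n-1}\theta(u+a\ka),\qquad
\det A=(-1)^ne^{c},\quad \det B=(-1)^ne^{c\tau}.
\end{equation}
The matrix $L(-a\ka)$ is invertible for $1\le a\le n-1$. Hence $G(0),G(-\ka),\dots,G(-(n-1)\ka)$ have a common one-dimensional kernel, which we denote by $\CC v$.

\medskip\noindent{\bf Symmetries.}
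By \emph{symmetries} we mean compositions of permutations of the particles, common shifts of all $q_j$, and the maps
\begin{equation}\label{sym}
\begin{array}{ll}
q_k\mapsto q_k+1,&\quad H_j\mapsto H_j;\\[2pt]
q_k\mapsto q_k+\tau,&\quad H_j\mapsto \ee(\hbar/n-\ka\delta_{jk})H_j,
\end{array}
\end{equation}
together with their inverses. The first map preserves $L$ and $G$, and changes $(A,B)$ to $(A,\ee(-1/N)B)$. The second one acts by
\begin{equation}\label{D}
L(u)\mapsto D_k(u)L(u)D_k(u-\ka)^{-1},\qquad D_k(u)=\mathrm{diag}_i\,\ee(u/N-u\delta_{ik}).
\end{equation}
It sends $G(u)$ to $D_k(u-\ka)G(u)$ and $(A,B)$ to $(\ee(1/N)A,B)$. Permutations and common shifts preserve $(A,B)$. All symmetries preserve $\CC v$.

\medskip\noindent{\bf Existence of factorizations.}
Let $\cL_x$ be the line bundle on $E$ whose sections have multipliers $1$ and $\ee(-x)$. For matrices with $AB=\ee(n/N)BA$, let $\cE(A,B)$ be the bundle whose sections are rows $g$ with
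$$
g(u+1)=g(u)A,\qquad g(u+\tau)=\chi(u)g(u)B .
$$
Its slope is $n/N$. The bundle $\cE(A_0,B_0)$ has only scalar endomorphisms. We need the following consequences of Atiyah's classification \cite{At}.
\begin{itemize}
\item A semistable bundle of degree $0$ is an iterated extension of bundles $\cL_x$. It is their direct sum if they are pairwise non-isomorphic.
\item A bundle of slope $n/N$ is semistable if and only if it is isomorphic to some $\cE(A,B)$. One can then take $A=A_0\otimes1$ and $B=B_0\otimes B'$.
\item A semistable bundle of positive degree has $H^1=0$.
\end{itemize}

\begin{prop}\label{exist}
The Lax matrix has a factorization if and only if
\begin{equation}\label{app}
h\,L(-\ka)L(-2\ka)\cdots L(-n\ka)=0 .
\end{equation}
\end{prop}

\pf If $G$ exists, then $L(u)G(u)$ is regular at $0$, so $hG(0)=0$. Since $G(0)=L(-\ka)\cdots L(-n\ka)G(-n\ka)$ and $G(-n\ka)$ is invertible, (\ref{app}) follows.

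Conversely, assume (\ref{app}). Put $h_0=h$ and $h_a=h_{a-1}L(-a\ka)$. Then $h_0,\dots,h_{n-1}$ are nonzero and $h_n=0$. Consider rows $f$ with $f(u+1)=f(u)$ and $f(u+\tau)=f(u)\ee(Q)$. Allow them a simple pole at $-a\ka$ with residue in $\CC h_a$, for $0\le a\le n-1$. These rows are the sections of a bundle $\cE$ of rank $N$ and degree $n$.

The map $f(u)\mapsto f(u+\ka)L(u)$ preserves the conditions on the poles. At $u=-n\ka$ this is the equation $h_n=0$. By (\ref{Lper}) we get a holomorphic map $t_\ka^*\cE\to\cE\otimes\cL_\hbar$, where $t_\ka$ is the translation by $\ka$. It is generically bijective and the degrees agree, so it is an isomorphism. It therefore respects the maximal destabilizing subbundle of $\cE$. If this subbundle has rank $\rho$ and degree $\delta$, then taking determinants gives $\delta\ka-\rho\hbar\in\Lambda$. As $\hbar$ is non-torsion, $\delta/\rho=n/N$. Thus $\cE$ is semistable.

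Choose an isomorphism $\cE\to\cE(A,B)$. It has the form $f\mapsto fG$, where $G$ is entire and satisfies the second line of (\ref{fact}). After multiplying the blocks of $G$ by suitable factors $\ee(lu/r)$, we may assume that $A^r=1$ and that all eigenvalues $\nu$ of $B$ satisfy $|\ee(\tau/r)|<|\nu|\le1$. The matrix $C(u)=G(u+\ka)^{-1}L(u)G(u)$ is entire and invertible, and
$$
C(u+1)=A^{-1}C(u)A,\qquad C(u+\tau)=B^{-1}C(u)B .
$$
So $C(u)=\sum_lC_l\,\ee(lu/r)$ with $B^{-1}C_lB=\ee(l\tau/r)C_l$. By the choice of $B$, only $C_0$ can be nonzero. Hence $C$ is constant and commutes with $A$ and $B$. Choose $\log C$ to be a polynomial in $C$. Then $G(u)\exp(u\ka^{-1}\log C)$ is a factorization. \qed

\noindent{\bf Type of a Lax matrix.}
We say that $L$ has \emph{type} $(\alpha,\beta)$ if it has a factorization for which $A^r-\alpha$ and $B^r-\beta$ are nilpotent. In this case $\det A=(-1)^{N-d}\alpha^d$ and $\det B=(-1)^{N-d}\beta^d$. If $\alpha$ and $\beta$ are roots of unity, then (\ref{detG}) forces $c=0$. If $c=0$, then
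\begin{equation}\label{adm}
\alpha^d=\beta^d=(-1)^{n+N-d}.
\end{equation}
The $d^2$ solutions of (\ref{adm}) will be called \emph{admissible}. The maps (\ref{sym}) multiply $\beta$ by $\ee(-1/d)$ and $\alpha$ by $\ee(1/d)$ respectively. They therefore permute the admissible types transitively.

The operators
$$
\sA\Psi(u)=\Psi(u+1),\qquad \sB\Psi(u)=\chi(u)^{-1}\ee(Q)\Psi(u+\tau)
$$
act on solutions of (\ref{lax}), and $\sA^r$ commutes with $\sB^r$. Let $\Theta_{\alpha\beta}$ be the space of entire functions $\Psi:\CC\to\CC^N$ with
$$
(\sA^r-\alpha)^d\Psi=(\sB^r-\beta)^d\Psi=0 .
$$
It is finite-dimensional, because the common kernel of $\sA^r-\alpha$ and $\sB^r-\beta$ consists of theta functions with given multipliers. The substitution
\begin{equation}\label{subst}
\Psi_j(u)=F_j\bigl(u+N(q_j-\bar q)/n+(n-1)\ka/2\bigr)
\end{equation}
identifies $\Theta_{\alpha\beta}$ with a space of functions $F$ that depends neither on $q$ nor on $\hbar$.

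\begin{lemma}\label{rank}
Suppose that $L$ has a factorization. Then $L$ has type $(\alpha,\beta)$ if and only if (\ref{lax}) has $N$ solutions in $\Theta_{\alpha\beta}$ that are linearly independent over $\CC$.
\end{lemma}

\pf If $L$ has this type, take the columns of $G$. For the converse, let $G$ be any factorization and let $\Psi\in\Theta_{\alpha\beta}$ be a solution. The vector $f=G^{-1}\Psi$ is $\ka$-periodic, and its poles lie in finitely many classes modulo $\Lambda$. So it is entire, and $f=\sum_lf_l\,\ee(lu/\ka)$. The condition $\Psi\in\Theta_{\alpha\beta}$ puts $f_l$ into the joint generalized eigenspace $E_l$ of $A^r,B^r$ with eigenvalues $\alpha\,\ee(-lr/\ka)$ and $\beta\,\ee(-lr\tau/\ka)$. The spaces $E_l$ are independent, so $N$ independent solutions exist only if $\CC^N=\bigoplus_lE_l$. In that case multiply $G$ by $\ee(lu/\ka)$ on $E_l$. \qed

\section{Inhomogeneous Baxter-Belavin spin chain}

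Let $U,W$ be $n\times n$ matrices with $U^n=W^n=1$ and $UW=\varepsilon WU$, where $\varepsilon$ is any primitive $n$-th root of unity. For $\gamma\in\{0,\dots,n-1\}^2$, let $I_\gamma$ be the monomial in $U,W$ such that $UI_\gamma U^{-1}=\ee(\gamma_2/n)I_\gamma$ and $WI_\gamma W^{-1}=\ee(-\gamma_1/n)I_\gamma$. The elliptic $R$-matrix \cite{Bax,Bel} is
\begin{equation}\label{R}
R_{12}(z)=\frac{\theta(\hbar)}{n}\sum_\gamma \ee\Bigl(\frac{\gamma_2z}{n}\Bigr)\,
\phi\Bigl(z,\frac{\hbar+\gamma_1+\gamma_2\tau}{n}\Bigr)\,I_\gamma\otimes I_\gamma^{-1}.
\end{equation}
It is entire in $\hbar$ and commutes with $U_1U_2$ and $W_1W_2$. Its poles in $z$ are simple and lie on $\Lambda$. The residue at $0$ is $\theta(\hbar)P_{12}$, where $P_{12}$ is the permutation. Moreover,
\begin{equation}\label{Rper}
R_{12}(z+1)=U_1R_{12}(z)U_1^{-1},\qquad R_{12}(z+\tau)=\ee(-\hbar/n)\,W_1R_{12}(z)W_1^{-1}.
\end{equation}
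As $\hbar\to0$, we have $R_{12}(z)\to1$ for fixed $z$, and $R_{12}(\hbar)\to1+P_{12}$. The unitarity and Yang-Baxter equations read
\begin{gather}
R_{12}(z)R_{21}(-z)=\theta(\hbar)^2\bigl(\wp(\hbar)-\wp(z)\bigr)=\frac{\theta(z+\hbar)\theta(z-\hbar)}{\theta(z)^2},\label{unit}\\
R_{12}(z_1-z_2)R_{13}(z_1-z_3)R_{23}(z_2-z_3)=R_{23}(z_2-z_3)R_{13}(z_1-z_3)R_{12}(z_1-z_2).\label{ybe}
\end{gather}

These are well known. We recall the argument, since it works for every $\varepsilon$. The function $R_{12}(z)R_{21}(-z)+\theta(\hbar)^2\wp(z)$ has no poles and is periodic under $n\Lambda$, so it is constant. It commutes with $U_1,W_1,U_2,W_2$, so it is scalar. Its trace is found from $\phi(z,w)\phi(-z,w)=\wp(w)-\wp(z)$ and $\sum_\gamma\wp((\hbar+\gamma_1+\gamma_2\tau)/n)=n^2\wp(\hbar)$. This gives (\ref{unit}). The difference of the two sides of (\ref{ybe}) has no pole at $z_1=z_2$, and by (\ref{unit}) none at $z_1=z_3$. Its multipliers in $z_1$ along $n$ and $n\tau$ are $1$ and $\ee(-2\hbar)$, so it vanishes.

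The transfer matrices
\begin{equation}\label{T}
\hat T(z)=\tr_0\bigl[R_{01}(z-q_1)\cdots R_{0N}(z-q_N)\bigr]=\sum_{j=1}^N\hat H_j\,\phi(z-q_j,\ka)
\end{equation}
act in $(\CC^n)^{\otimes N}$ and commute by (\ref{ybe}). The second equality follows from (\ref{Rper}). The residues
\begin{equation}\label{H}
\hat H_j=\theta(\hbar)\,R_{j,j+1}(q_{j,j+1})\cdots R_{jN}(q_{jN})\,R_{j1}(q_{j1})\cdots R_{j,j-1}(q_{j,j-1})
\end{equation}
are the commuting non-local Hamiltonians. We denote by $\Sigma$ the set of pairs $(q,H)$ such that $H$ is a joint eigenvalue of $\hat H_1,\dots,\hat H_N$. It is an analytic set, defined by $\det\sum_jc_j(\hat H_j-H_j)=0$ for all $c\in\CC^N$.

As a function of $q$, the operator $\hat H_j$ has only simple poles, on the divisors $q_{jk}\in\Lambda$. The sum $\hat H_i+\hat H_j$ is regular at generic points of $q_i=q_j$, being a contour integral of $\hat T$. Multiplying the expressions (\ref{H}) and using (\ref{unit}) repeatedly, we get
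\begin{equation}\label{prod}
\hat H_N\cdots\hat H_1=\theta(\hbar)^N\prod_{i\ne j}\frac{\theta(q_{ij}+\hbar)}{\theta(q_{ij})} .
\end{equation}
By (\ref{Rper}), the shifts of $q_k$ by $1$ and $\tau$ transform the $\hat H_j$ as in (\ref{sym}), up to conjugation by $U_k$ and $W_k$ respectively. By (\ref{ybe}), a transposition of neighbouring sites amounts to conjugation by an invertible matrix. Hence \emph{$\Sigma$ is invariant under all symmetries}.

Let $\hat L(u)$ and $\hat h$ be obtained from $L(u)$ and $h$ by substituting $\hat H_j$ for $H_j$. The next lemma restates the fusion relations, cf. \cite{Hao}.

\begin{lemma}\label{fusion}
{\rm (a)} $\hat H_i\hat H_j=0$ on the divisor $q_i=q_j+\hbar$.\quad
{\rm (b)} $\hat h\,\hat L(-\ka)\cdots\hat L(-n\ka)=0$.
\end{lemma}

\pf Take auxiliary spaces $1',\dots,a'$. Let $K_a\subset(\CC^n)^{\otimes a}$ be the intersection of the kernels of $R_{b',(b+1)'}(\hbar)$, $1\le b<a$. It is invariant under $U^{\otimes a}$ and $W^{\otimes a}$. By (\ref{ybe}), the operator
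$$
\mathcal R^{(a)}_j(z)=R_{1'j}(z)R_{2'j}(z-\hbar)\cdots R_{a'j}(z-(a-1)\hbar)
$$
preserves $K_a\otimes\CC^n$. Its residue at $z=b\hbar$, $1\le b<a$, contains the factor
$$
R_{b'j}(\hbar)P_{(b+1)'j}=P_{(b+1)'j}R_{b',(b+1)'}(\hbar),
$$
and so vanishes on this subspace. The restricted operator therefore has poles only on $\Lambda$. It follows that
$$
\hat T_a(z):=\tr_{K_a}\bigl[\mathcal R^{(a)}_1(z-q_1)\cdots\mathcal R_N^{(a)}(z-q_N)\bigr]=\sum_j\hat H^{(a)}_j\phi(z-q_j,a\ka),
$$
where the $\hat H_j^{(a)}$ have poles only at $q_{jk}\in\Lambda$.

All operators $\mathcal R^{(a+1)}_j$ preserve both $K_{a+1}$ and $\CC^n\otimes K_a$ in the auxiliary space. The trace of their product over the latter is $\hat T(z)\hat T_a(z-\hbar)$. The residue of $\mathcal R_i^{(a+1)}$ at $0$ begins with $P_{1'i}R_{2'i}(-\hbar)=R_{2'1'}(-\hbar)P_{1'i}$. By (\ref{unit}), it maps $\CC^n\otimes K_a$ into $K_{a+1}$. So the traces over the two subspaces have the same residue at $z=q_i$:
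\begin{equation}\label{fus}
\hat H_i^{(a+1)}=\hat H_i\,\hat T_a(q_i-\hbar)=\hat H_i\sum_j\phi(q_{ij}-\hbar,a\ka)\hat H_j^{(a)} .
\end{equation}
For $a=1$ the left side is regular at $q_i=q_j+\hbar$, which gives (a).

Since $\phi(-z,-u)=-\phi(z,u)$, equation (\ref{fus}) says that the row $\hat H^{(a+1)}$ equals $-\hat H^{(a)}\hat L(-a\ka)$. For small $\hbar$ we have $K_{n+1}=0$, because $R(\hbar)\to1+P$ and $\bigwedge^{n+1}\CC^n=0$. This proves (b) for small $\hbar$, and hence for all $\hbar$ by analyticity. \qed

Proposition \ref{exist} and equations (\ref{detL}), (\ref{prod}) now show that for every $(q,H)\in\Sigma$
\begin{equation}\label{onS}
L(u)\ \text{has a factorization},\qquad \det L(u)=\frac{\theta(u+n\ka)}{\theta(u)} .
\end{equation}

We can also see why the usual form of the duality fails. The shift $q_1\mapsto q_1+l\tau$ turns $\sum_jH_j$ into $\ee(l\hbar/n)\bigl(\ee(-l\ka)H_1+\sum_{j>1}H_j\bigr)$. This takes infinitely many values as $l$ runs over $\ZZ$. So $\Sigma$ is not contained in finitely many level sets of the RS Hamiltonian.

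\section{Rigidity and a dimension count}

In this section $\hbar$ is fixed.

\begin{lemma}\label{rigid}
There is a countable set of shapes that contains the shape of every factorization at every point of $\Sigma$.
\end{lemma}

\pf Let $(q,H)\in\Sigma$. For each block in (\ref{normal}), a joint eigenvector $w$ of $A^N,B^N$ gives a nonzero solution $\Psi=Gw$ with
$$
\sA^N\Psi=\lambda\Psi,\qquad \sB^N\Psi=\nu\Psi,\qquad (\lambda,\nu)=(\lambda_k^N,\nu_k^N).
$$
After permuting the sites we may assume $\Psi_1\not\equiv0$. We must show that only countably many pairs $(\lambda,\nu)$ occur. To do so we construct one scalar difference equation that serves all points of $\Sigma$ at once.

\emph{Step 1: a sequence of rows.} Put
$$
\Pi(q)=\prod_{i\ne j}\theta(q_{ij}+\hbar),\qquad
S(q,u)=\Pi(q)\prod_{i\ne1}\frac{\theta\bigl(q_{i1}+\hbar+(u-\ka)/N\bigr)}{\theta(q_{i1}+\hbar)} .
$$
The function $S$ is entire. Define rows with operator entries by
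$$
\xi^{(0)}(q,u)=(S(q,u),0,\dots,0),\qquad \xi^{(k+1)}(q,u)=\xi^{(k)}(q,u+\ka)\,\hat L(u).
$$
Their entries are polynomials in the $\hat H_j$. The shift $q_m\mapsto q_m+1$ conjugates $\xi^{(k)}$ by $U_m$. The shift $q_m\mapsto q_m+\tau$ acts by
\begin{equation}\label{xiper}
\xi^{(k)}\mapsto\rho_m(q)\,W_m\,\xi^{(k)}D_m(u-\ka)^{-1}\,W_m^{-1},
\end{equation}
where $\rho_m$ is the multiplier of $\Pi$. For $k=0$ this is a direct check, and (\ref{D}) gives the induction step. The point is that these rules do not depend on $k$.

\emph{Step 2: the poles do not accumulate.} Fix $u\notin\Lambda+\ka\ZZ$. Poles in $q$ can occur only on the divisors $q_i=q_j$, $q_i=q_j+\hbar$ and their lattice translates. By (\ref{xiper}) it is enough to consider the divisors themselves. We claim that each $\xi=\xi^{(k)}$ has the following properties at their generic points.
\begin{itemize}
\item[(P1)] On $q_i=q_j$, the entries $\xi_i,\xi_j$ have at most simple poles, while $\xi_i+\xi_j$ and the other entries are regular.
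\item[(P2)] On $q_i=q_j+\hbar$, all entries are regular and $\hat H_i\xi_j=0$.
\end{itemize}
Both hold for $k=0$, since $S$ is divisible by $\theta(q_{1i}+\hbar)$. Suppose they hold for $\xi$. The entries of $\xi'=\xi\hat L(u)$ are
$$
\xi'_m=\hat H_m\,\psi(q_m),\qquad \psi(z)=\sum_l\xi_l\,\phi(q_l-z+\hbar,u).
$$
Near $q_i=q_j$, (P1) shows that $\psi(z)$ is holomorphic in $(z,q)$ for $z$ near any $q_m$. The row $\hat h$ satisfies (P1), and
$$
\xi_i'+\xi_j'=(\hat H_i+\hat H_j)\psi(q_j)+\hat H_i\bigl(\psi(q_i)-\psi(q_j)\bigr).
$$
So $\xi'$ satisfies (P1). Near $q_i=q_j+\hbar$, the only term that could be singular is $\hat H_i\xi_j\phi(q_{ji}+\hbar,u)$ in $\xi_i'$, and it is regular by (P2). Finally, $\hat H_i\xi'_j=\hat H_i\hat H_j\psi(q_j)$ vanishes on this divisor by Lemma \ref{fusion}(a). The claim follows.

\emph{Step 3: a universal equation.} By Step 2 and Hartogs' theorem, the matrix elements of $\xi^{(k)}_m\prod_{i<j}\theta(q_{ij})$ are entire in $q$. By Step 1 they are theta functions for the lattice $(n\Lambda)^N$, with multipliers independent of $k$. So for each allowed $u$ the functions $\xi^{(k)}(\cdot,u)$ span a finite-dimensional space.

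For some $K$, the functions $\xi^{(0)},\dots,\xi^{(K)}$ are therefore dependent for uncountably many $u$. All minors of size $K+1$ formed from their values at points $q$ are meromorphic in $u$, so they vanish identically. Hence
$$
\sum_{k=0}^Kc_k(u)\,\xi^{(k)}(q,u)=0
$$
with meromorphic coefficients that are independent of $q$ and not all zero.

Now return to the solution $\Psi$ and put $f(u)=S(q,u)\Psi_1(u)\not\equiv0$. By (\ref{lax}), $f(u+k\ka)$ is the product of the row $\xi^{(k)}(q,u)$, evaluated on the joint eigenvalue $H$, with the column $\Psi(u)$. Therefore
\begin{equation}\label{univ}
\sum_{k=0}^Kc_k(u)f(u+k\ka)=0 .
\end{equation}

\emph{Step 4: counting multipliers.} Under $u\mapsto u+N\tau$, the only $q$-dependent factor acquired by $S$ is $\ee(N(q_1-\bar q))$, and $\Psi_1$ acquires its inverse. Thus
$$
f(u+N)=(-1)^{N-1}\lambda f(u),\qquad f(u+N\tau)=\nu\,\rho(u)f(u),
$$
where $\rho$ does not depend on $q$ or $H$.

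Let $\mathbb F$ be the field of $\ka$-periodic meromorphic functions. Suppose that functions of this kind, with multipliers $(\lambda^{(i)},\nu^{(i)})$, satisfy a relation $\sum_i\pi_if_i=0$ over $\mathbb F$ of minimal length, with $\pi_1=1$. Shifting $u$ and using minimality gives
$$
\pi_2(u+N)=\frac{\lambda^{(1)}}{\lambda^{(2)}}\,\pi_2(u),\qquad \pi_2(u+N\tau)=\frac{\nu^{(1)}}{\nu^{(2)}}\,\pi_2(u).
$$
The divisor of $\pi_2$ is invariant under the non-discrete group $N\Lambda+\ka\ZZ$, so it is empty. Then $\pi_2'/\pi_2$ is an entire elliptic function, and $\pi_2=\mathrm{const}\cdot\ee(lu/\ka)$ with $l\in\ZZ$.

Consequently, functions whose multipliers differ modulo the countable group of pairs $(\ee(lN/\ka),\ee(lN\tau/\ka))$ are independent over $\mathbb F$. By Casorati's criterion, (\ref{univ}) has at most $K$ solutions independent over $\mathbb F$. So the pairs $(\lambda,\nu)$ fill at most $K$ cosets of this group. \qed

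Let $\mathfrak h=\{q:\bar q=0\}\cong\CC^{N-1}$. A subset of $\mathfrak h$ is called \emph{null} if it has Lebesgue measure zero. For a shape $\sigma$ with $s$ blocks, let $Z_\sigma$ be the set of points $(q,H)$ with $q\in\mathfrak h$ whose Lax matrix has a factorization of shape $\sigma$.

\begin{lemma}\label{dim}
{\rm (a)} If $s\ge2$, the projection of $Z_\sigma$ to $\mathfrak h$ is null.

{\rm (b)} If $s=1$ and the projection of $Z_\sigma\cap\Sigma$ to $\mathfrak h$ is not null, then $Z_\sigma\subset\Sigma$.
\end{lemma}

\pf We may assume $Z_\sigma\neq\emptyset$. The idea is to recover $(q,H)$ from the monodromy and the vector $v$. The description of bundles used for this follows \cite{FMW}; see \cite{BN} for its role in many-body systems.

\emph{Step 1: the parameter space.} By Baranovsky's theorem \cite{Bar}, the variety $\mathcal N_m$ of pairs of commuting nilpotent $m\times m$ matrices is irreducible of dimension $m^2-1$. Put
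$$
\cY=\mathcal N_{m_1}\times\dots\times\mathcal N_{m_s}\times(\CC^N\setminus0),\qquad \Gamma=GL(m_1)\times\dots\times GL(m_s).
$$
Then $\cY$ is irreducible and
\begin{equation}\label{dimY}
\dim\cY=\dim\Gamma+N-s .
\end{equation}
A point $y=(X_k,Y_k,v)$ defines $A,B$ by (\ref{normal}). The group $\Gamma$ acts on $\CC^N$ by $\bigoplus_k1\otimes\gamma_k$, and hence on $\cY$.

Let $\cF_y\subset\cE(A,B)$ be the sheaf of sections $g$ with
\begin{equation}\label{cond}
g(-a\ka)\,v=0,\qquad a=0,\dots,n-1 .
\end{equation}
It is a bundle of rank $N$ and degree $0$. Since $H^1(\cE(A,B)\otimes\cL_x)=0$, the spaces $H^0(\cE(A,B)\otimes\cL_x)$ form a holomorphic vector bundle of rank $n$ over $\cY\times\CC$. Let $\Delta_y(x)$ be the determinant of the $n$ linear forms (\ref{cond}) on this space, computed in a local frame. It vanishes exactly when $H^0(\cF_y\otimes\cL_x)\ne0$.

If $\Delta_y\not\equiv0$, then $\cF_y$ has no subbundle of positive degree. It is thus semistable, and it is an iterated extension of some $\cL_{-x_1},\dots,\cL_{-x_N}$. The function $\Delta_y$ represents the determinant of cohomology of $\cF_y\otimes\cL_x$, which is multiplicative in exact sequences. So its divisor on $E$ is $x_1+\dots+x_N$.

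Let $\cY^\circ$ be the set of $y$ for which $\Delta_y\not\equiv0$ and the $x_i$ are in general position. It is obtained from $\cY$ by removing closed analytic subsets twice. If nonempty, it is therefore irreducible of dimension (\ref{dimY}). For $y\in\cY^\circ$ we have $\cF_y\cong\bigoplus_i\cL_{-x_i}$.

\emph{Step 2: every point of $Z_\sigma$ gives a point of $\cY^\circ$.} A factorization of shape $\sigma$, together with its kernel vector $v$, gives a point $y$. The map $f\mapsto fG$ sends $\bigoplus_i\cL_{-q_i}$ into $\cF_y$. It is generically bijective and both degrees are $0$, so it is an isomorphism. Thus $y\in\cY^\circ$ and $x_i=q_i$. The bundle $\det\cF_y$ depends only on $\det A$ and $\det B$, that is, only on $\sigma$. Hence $\sum_ix_i\in\Lambda$ on all of $\cY^\circ$.

\emph{Step 3: the inverse construction.} Given $y\in\cY^\circ$, order the $x_i$ and lift them to a point $q\in\mathfrak h$. Let $G$ be a matrix whose $i$-th row spans the line $H^0(\cF_y\otimes\cL_{q_i})$. It satisfies the second line of (\ref{fact}) and gives an isomorphism $\bigoplus_i\cL_{-q_i}\to\cF_y$. So modulo $\Lambda$ the zeros of $\det G$ are the points $-a\ka$, $0\le a<n$. They are simple, and $G$ has kernel $\CC v$ at each of them.

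The matrix $G(u+\ka)G(u)^{-1}$ satisfies (\ref{Lper}). It is regular at $-a\ka$ for $1\le a<n$, because the residue of $G^{-1}$ there has image $\CC v$. Its remaining pole, at $0$, is simple with residue of rank at most one. Its entries therefore have the form $a_ib_j\phi(q_{ij}+\hbar,u)$. All $a_i,b_j$ are nonzero, as the determinant is not identically zero. Rescaling the rows of $G$ turns this matrix into (\ref{L}) with $H_j=a_jb_j$.

Thus $y$ and $q$ determine $H$, and this construction inverts Step 2. Locally $(q,H)$ depends holomorphically on $y$, since the zeros of $\Delta_y$ are simple. Two choices of $q$ differ by a symmetry with zero total shift. Such a symmetry preserves $A$, $B$ and $\CC v$, so it relates the two resulting points $(q,H)$. It follows that the condition $(q,H)\in\Sigma$ defines a closed analytic subset $\cY^\Sigma\subset\cY^\circ$.

\emph{Step 4: the count.} An element $\gamma\in\Gamma$ replaces $G$ by $G\gamma^{-1}$ and does not change $(q,H)$. The action on $\cY^\circ$ is free. Indeed, if $\gamma$ fixes $y$, then $G\gamma=DG$ with a constant diagonal matrix $D$. This $D$ commutes with $L$, all of whose entries are nonzero, so it is scalar. Then $\gamma$ is scalar, and $\gamma v=v$ gives $\gamma=1$.

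Let $\cY'\subset\cY^\circ$ be a $\Gamma$-invariant analytic subset of dimension at most $\dim\Gamma+N-2$. Stratify it by its iterated singular loci, which are $\Gamma$-invariant. On each stratum every local branch of the map $y\mapsto q$ has rank at most $N-2$. By Sard's theorem, the points $q$ that come from $\cY'$ form a null set.

For $s\geq2$ this applies to $\cY'=\cY^\circ$ by (\ref{dimY}), which proves (a). For $s=1$ it applies to $\cY'=\cY^\Sigma$ unless $\cY^\Sigma=\cY^\circ$, because $\cY^\circ$ is irreducible. This proves (b). \qed

\section{Quantum-classical duality}

\begin{theor}\label{main}
Let $n,N\ge2$, let $\hbar$ be non-torsion, and let $q$ be in general position. For $H\in(\CC^\times)^N$, let $L(u)$ be the RS Lax matrix (\ref{L}) with coordinates $q_j$ and velocities $\dot q_j=\eta H_j/\theta(\hbar)$. The following are equivalent.
\begin{itemize}
\item[\rm (i)] $H$ is a joint eigenvalue of the Hamiltonians (\ref{H}) of the Baxter-Belavin chain.
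\item[\rm (ii)] $L(u)$ has a factorization (\ref{fact}) in which each of $A^r$ and $B^r$ is a unipotent matrix times a root of unity.
\item[\rm (iii)] Equation (\ref{app}) holds, and for some pair $(\alpha,\beta)$ satisfying (\ref{adm}) the equation $\Psi(u+\ka)=L(u)\Psi(u)$ has $N$ linearly independent solutions in $\Theta_{\alpha\beta}$.
\end{itemize}
\end{theor}

By (\ref{prod}), no joint eigenvalue has a zero component. So the theorem describes the whole spectrum.

\medskip
\pf Condition (ii) says that $L$ has an admissible type. By Proposition \ref{exist} and Lemma \ref{rank}, it is equivalent to (iii). All three conditions are invariant under common shifts, so we take $q\in\mathfrak h$.

\emph{Step 1: the type up to a root of unity.} By Lemmas \ref{rigid} and \ref{dim}(a), for $q$ outside a null set every factorization at every point $(q,H)\in\Sigma$ has $s=1$. Take such a factorization; it exists by (\ref{onS}). Comparing (\ref{onS}) with (\ref{detG}) gives $e^{c\ka}=1$. Put $\omega=e^{c\ka/N}$, so that $\omega^N=1$. Then $e^{-cu/N}G(u)$ is a factorization of $\omega^{-1}L$ with $s=1$ and $c=0$. Hence $\omega^{-1}L$ has an admissible type.

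\emph{Step 2: $\omega=1$ for small $\hbar$.} Fix a closed ball in $\mathfrak h$ on which $q_{ij}\notin\Lambda$ for all $i\neq j$. We claim that $\omega=1$ in Step 1 whenever $q$ lies in this ball and $\hbar$ is small enough.

Otherwise there is a sequence $\hbar\to0$, with points $(q,H)\in\Sigma$ and nonzero functions $\Psi\in\Theta_{\alpha\beta}$, such that
$$
\omega\,\Psi(u+\ka)=L(u)\Psi(u),\qquad \omega\ne1 .
$$
Passing to a subsequence, we may assume that $\omega,\alpha,\beta$ are fixed and that $q$ converges. By (\ref{subst}) the functions $\Psi$ lie in a fixed finite-dimensional space, so after normalization we may assume that they converge to a nonzero limit. By (\ref{H}), $H_j/\theta(\hbar)\to1$. Hence $L(u)\to1$ for $u\notin\Lambda$. In the limit we get $\omega\Psi=\Psi$, a contradiction.

\emph{Step 3: {\rm (i)} implies {\rm (iii)}.} Let $\mathcal D$ be the connected domain of all $(\hbar,q)\in(\CC\setminus\Lambda)\times\mathfrak h$ with $q$ in general position. Use (\ref{subst}) to fix a basis of $\Theta_{\alpha\beta}$. The existence of $N$ independent solutions in $\Theta_{\alpha\beta}$ is a bound on the rank of the linear map
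$$
\Psi\mapsto\bigl(\Psi(u+\ka)-L(u)\Psi(u)\bigr)_{u\notin\Lambda}.
$$
It is expressed by the vanishing of minors, which are polynomial in $H$ and holomorphic on $\mathcal D$. Take products of such minors, with one factor for each admissible pair. We obtain a family of functions $J(\hbar,q,H)$ whose common zeros are exactly the points satisfying the second half of (iii).

By Steps 1 and 2, each operator $J(\hbar,q,\hat H)$ is nilpotent for all small non-torsion $\hbar$ and almost all $q$ in the ball. Nilpotency is an analytic condition on $\mathcal D$, and by Fubini's theorem it holds on a set of positive measure. So it holds on all of $\mathcal D$. Thus every joint eigenvalue satisfies the second half of (iii). The first half is Lemma \ref{fusion}(b).

\emph{Step 4: {\rm (ii)} implies {\rm (i)}.} Fix $\hbar$. For an admissible pair, let $Z_{\alpha\beta}$ be the set of points of type $(\alpha,\beta)$ with $q\in\mathfrak h$. It equals $Z_\sigma$ for a shape with $s=1$. Let $M_{\alpha\beta}$ be the projection of $Z_{\alpha\beta}\cap\Sigma$ to $\mathfrak h$.

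Commuting matrices always have a joint eigenvalue. By Step 3, the sets $M_{\alpha\beta}$ therefore cover all points of $\mathfrak h$ in general position, so one of them is not null. The symmetries preserve $\Sigma$ and permute the admissible types transitively. Hence the sets $M_{\alpha\beta}$ are translates of each other, and none of them is null. Lemma \ref{dim}(b) gives $Z_{\alpha\beta}\subset\Sigma$ for every admissible pair. \qed

Condition (iii) is a system of polynomial equations for the eigenvalues themselves, with no Bethe roots. Written out, its first half (\ref{app}) is
\begin{equation}\label{poly}
\sum_{i_1,\dots,i_n=1}^NH_{i_1}\cdots H_{i_n}\prod_{a=1}^n\phi\bigl(q_{i_{a+1}}-q_{i_a}-\hbar,\ a\ka\bigr)=0,\qquad i_{n+1}=1,\dots,N .
\end{equation}

\begin{cor}\label{coprime}
If $\gcd(n,N)=1$, the solutions of (\ref{poly}) in $(\CC^\times)^N$ are exactly the nonzero multiples of the joint eigenvalues.
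\end{cor}

Indeed, for $d=1$ every factorization has $s=1$, and $e^{-cu/N}G(u)$ is a factorization of a multiple of $L$ with admissible type. Since the classical side does not involve the root of unity $\varepsilon$ that enters (\ref{R}), we also obtain:

\begin{cor}
The chains built from the $R$-matrices (\ref{R}) with different primitive roots $\varepsilon$ have the same set of joint eigenvalues.
\end{cor}

\medskip\noindent{\bf Twist parameters.}
Continuous twists appear in the chains built from Felder's dynamical $R$-matrix \cite{FV,HSY}. There $N=nm$ and all occupation numbers are equal to $m$. Thus $r=m$ and $\ka=m\hbar$.

Take $V_1,\dots,V_n\in\CC^\times$ and roots $\mu^b_\gamma$, $1\le\gamma\le(n-b)m$, $0\le b\le n$, with $\mu^0_j=q_j$. Put
$$
\mathcal Q_b(z)=\prod_\gamma\theta(z-\mu_\gamma^b),\qquad S_b=\sum_\gamma\mu^b_\gamma,\qquad
t_b(z)=V_b\,\frac{\mathcal Q_{b-1}(z+\hbar)\,\mathcal Q_b(z-\hbar)}{\mathcal Q_{b-1}(z)\,\mathcal Q_b(z)} .
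$$
We assume that the roots of each level are in general position, and that $\mathcal Q_{b-1}$ does not vanish at $\mu^b_\gamma$ or $\mu_\gamma^b+\hbar$. The nested Bethe equations and the eigenvalues of the Hamiltonians are
\begin{equation}\label{BE}
\res_{z=\mu^b_\gamma}\bigl(t_b(z)+t_{b+1}(z)\bigr)=0\quad(1\le b<n),\qquad H_j=\res_{z=q_j}t_1(z).
\end{equation}
These are the formulas of \cite{BLZZ} with $\theta$ in place of $\sinh$.

\begin{theor}\label{twist}
For every such solution of (\ref{BE}), the Lax matrix has a factorization. Up to the equivalence (\ref{equiv}), the joint eigenvalues of $A^m,B^m$ are
\begin{equation}\label{ab}
\alpha_b=(-1)^mV_b^{1/\hbar},\qquad
\beta_b=(-1)^mV_b^{\tau/\hbar}\,\ee\Bigl(S_{b-1}-S_b-m\bar q+\frac{2b-n-1}{2}\,\ka\Bigr),
\end{equation}
$b=1,\dots,n$, each with multiplicity $m$.
\end{theor}

The same branch of $\log V_b$ is used in $\alpha_b$ and $\beta_b$. Changing it gives an equivalent pair.

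\medskip
\pf We descend through the levels of the Bethe ansatz by B\"acklund transformations, in the spirit of \cite{NRK,KLWZ}. At level $b$, consider functions $\psi_b(z,u)$ with multipliers $1$ and $\ee(-u-b\ka)$ in $z$, and with at most simple poles at the $\mu^b_\gamma$. The \emph{equation of level $b$} requires that
\begin{equation}\label{level}
\psi_{b+1}(z,u):=t_{b+1}(z)\,\psi_b(z+\hbar,u)-\psi_b(z,u+\ka)
\end{equation}
has no poles at the $\mu_\gamma^b$. For $\psi_0=\sum_j\phi(z-q_j,u)H_j\Psi_j(u)$, the equation of level $0$ is (\ref{lax}).

Suppose that the equation of level $b$ holds. The function $t_{b+1}$ has multipliers $1$ and $\ee(-\ka)$, and its zeros cancel the poles of $\psi_b(z+\hbar,u)$. So $\psi_{b+1}$ is a function of level $b+1$. At a root $\mu=\mu^{b+1}_\gamma$ we have
\begin{equation}\label{two}
\res_{z=\mu}\psi_{b+1}(z,u)=\psi_b(\mu+\hbar,u)\res_{z=\mu}t_{b+1},\qquad
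\psi_{b+1}(\mu+\hbar,u)=-\psi_b(\mu+\hbar,u+\ka).
\end{equation}
Together with (\ref{BE}), this shows that $\psi_{b+1}$ satisfies the equation of level $b+1$.

We first prove (\ref{app}). Choose $\Psi(-n\ka)$ arbitrarily and define $\Psi(-(n-1)\ka),\dots,\Psi(0)$ by (\ref{lax}). Then $\psi_b$ is defined for $u=-n\ka,\dots,-(b+1)\ka$. The function $t_{b+1}(z)\psi_b(z+\hbar,-(b+1)\ka)$ is elliptic in $z$, with poles only at the roots of levels $b$ and $b+1$. Let $\varrho_b$ be the sum of its residues at the roots of level $b$. The residue theorem, (\ref{two}) and (\ref{BE}) give $\varrho_b=-\varrho_{b+1}$ for $b<n-1$. Also $\varrho_{n-1}=0$, as level $n$ is empty. Hence $h\Psi(0)=\varrho_0=0$, which is (\ref{app}). By Proposition \ref{exist}, a factorization exists.

Next consider solutions meromorphic in $u$. At each level they form a vector space over the field $\mathbb F$ of $\ka$-periodic functions. The operators
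$$
\sA\psi_b=\psi_b(z,u+1),\qquad \sB\psi_b=\ee(z-\bar q+b\hbar)\,\chi(u)^{-1}\psi_b(z,u+\tau)
$$
act semilinearly on these spaces and commute with the maps $\psi_b\mapsto\psi_{b+1}$. At level $0$ they are the operators of Section 2. We have $\psi_n=0$, since $\psi_n$ has no poles in $z$.

The kernel of the map $\psi_{b-1}\mapsto\psi_b$ consists of the functions $\mathcal Q_b(z-\hbar)P(z,u)/\mathcal Q_{b-1}(z)$ with $P$ entire in $z$ and $P(z,u+\ka)=V_bP(z+\hbar,u)$. The multipliers in $z$ show that this kernel has the $\mathbb F$-basis
$$
P=V_b^{u/\ka}\,F\bigl(mz+u+(n-1)\ka-S_{b-1}+S_b\bigr).
$$
Here $F$ runs over a basis of the $m$-dimensional space of entire functions with
$$
F(w+m)=(-1)^mF(w),\qquad F(w+m\tau)=(-1)^m\ee(-w-m\tau/2)F(w).
$$
By substitution, $\sA^m$ and $\sB^m$ multiply each of these basis elements by $\alpha_b$ and $\beta_b$.

The solution space of (\ref{lax}) has dimension $N=nm$ over $\mathbb F$. It is filtered with quotients that embed into the $n$ kernels, so these embeddings are isomorphisms. This gives a composition series with one-dimensional factors labelled by the pairs (\ref{ab}). Triangularizing $A^m$ and $B^m$ gives another one, labelled by their joint eigenvalues. The argument in Step 4 of Lemma \ref{rigid} shows that isomorphic factors have equivalent labels. The Jordan-H\"older theorem completes the proof. \qed

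The two theorems fit together. If all $V_b=1$ and the sum rules $S_{b-1}-S_b=m\bar q-(2b-n-1)\ka/2$ hold, then all pairs (\ref{ab}) equal $((-1)^m,(-1)^m)$. By Theorem \ref{main}, such a solution of the Bethe equations gives an eigenvalue of the Baxter-Belavin chain. There is no need to check that a Bethe vector is nonzero.

\section{Limiting and special cases}

\subsection{The Gaudin-Calogero limit}

As $\hbar\to0$, we have $R(z)=1+\hbar\,\mathsf r(z)+O(\hbar^2)$, where $\mathsf r$ is the classical elliptic $r$-matrix. Hence
\begin{equation}\label{HG}
\hat H_j=\theta(\hbar)\bigl(1+\hbar\hat H^{\rm G}_j+O(\hbar^2)\bigr),\qquad \hat H_j^{\rm G}=\sum_{k\ne j}\mathsf r_{jk}(q_{jk}).
\end{equation}
The $\hat H^{\rm G}_j$ are the commuting Hamiltonians of the elliptic Gaudin model \cite{ST}. The same expansion of $H_j$ gives $L=1+\hbar L^{\rm CM}+O(\hbar^2)$, where
$$
L^{\rm CM}_{ij}(u)=\delta_{ij}\Bigl(H_j^{\rm G}+\frac{\theta'(u)}{\theta(u)}\Bigr)+(1-\delta_{ij})\,\phi(q_{ij},u)
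$$
is the Lax matrix of the elliptic Calogero-Moser model with momenta $H_j^{\rm G}$. Equation (\ref{lax}) becomes
\begin{equation}\label{ode}
\frac{d\Psi}{du}=\frac nN\,L^{\rm CM}(u)\,\Psi .
\end{equation}
This is the linear problem whose monodromy is conserved by the non-autonomous elliptic Calogero-Moser system \cite{LO,Tak}. Its exponents at $u=0$ are $n,0,\dots,0$. The operators $\sA,\sB$, with $\ka=0$ in $\chi$, act on its solutions. An entire fundamental matrix therefore has a monodromy $(A,B)$, defined by the second line of (\ref{fact}).

\begin{theor}\label{gaudin}
Let the $q_j$ be distinct modulo $\Lambda$. A vector $H^{\rm G}$ is a joint eigenvalue of the elliptic Gaudin Hamiltonians if and only if all solutions of (\ref{ode}) are entire and each of $A^r$, $B^r$ is a unipotent matrix times a root of unity.
\end{theor}

\pf Let $H^{\rm G}$ be a joint eigenvalue. The joint spectrum of commuting matrices is continuous. So along a sequence of non-torsion $\hbar\to0$ there are joint eigenvalues $H$ with $(H_j/\theta(\hbar)-1)/\hbar\to H_j^{\rm G}$. Theorem \ref{main} provides $N$-dimensional spaces of solutions in $\Theta_{\alpha\beta}$. Along a subsequence, $(\alpha,\beta)$ is fixed and these spaces converge in the Grassmannian of the fixed space (\ref{subst}). The limit is an $N$-dimensional space of entire solutions of (\ref{ode}) that lies in $\Theta_{\alpha\beta}$. This proves the necessity.

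Conversely, let $G$ be an entire fundamental matrix with monodromy as stated, and let $\bar q=0$. The trace of (\ref{ode}) gives $\det G=\mathrm{const}\cdot e^{cu}\theta(u)^n$, and $c=0$ because $|\det A|=|\det B|=1$. The Frobenius solution with exponent $n$ gives a vector $v\ne0$ with $G(u)v=O(u^n)$.

Keep $A,B,v$ fixed and carry out the construction in the proof of Lemma \ref{dim} for small $\hbar$. Write the conditions (\ref{cond}) as the vanishing of divided differences. They are then holomorphic at $\hbar=0$, where they become $g(u)v=O(u^n)$. At $\hbar=0$ the matrix $G$ identifies $\bigoplus_i\cL_{-q_i}$ with $\cF_y$, so $\Delta_y$ has simple zeros at the $q_i$. We obtain $q(\hbar)$ and $G_\hbar(u)$, holomorphic in $\hbar$, with $q(0)=q$ and $G_0=G$. Since $\det A=\det B=(-1)^n$, the bundle $\det\cF_y$ stays trivial, and so $q(\hbar)\in\mathfrak h$.

For small non-torsion $\hbar$, the matrix $G_\hbar(u+\ka)G_\hbar(u)^{-1}$ is diagonally conjugate to a Lax matrix of admissible type. By Theorem \ref{main}, its parameters $(q(\hbar),H(\hbar))$ lie in $\Sigma$. Its diagonal entries, together with (\ref{ode}), give $H_j(\hbar)=\theta(\hbar)(1+\hbar H_j^{\rm G}+O(\hbar^2))$. Letting $\hbar\to0$ and using (\ref{HG}), we conclude that $H^{\rm G}$ is a joint eigenvalue. \qed

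\subsection{The XYZ chain}

Let $n=2$. The left kernel of $L(-2\ka)$ is spanned by the row of residues of the function $\prod_k\theta(z-q_k+\hbar)/\theta(z-q_k)$. So (\ref{poly}) reduces to the quadratic equations
\begin{equation}\label{xyz}
H_i\sum_{j=1}^N\phi\Bigl(q_{ij}-\hbar,\frac{N\hbar}{2}\Bigr)H_j=C\prod_{k\ne i}\frac{\theta(q_{ik}+\hbar)}{\theta(q_{ik})},\qquad i=1,\dots,N,
\end{equation}
with $C$ independent of $i$.

For odd $N$, Corollary \ref{coprime} says that these equations determine the joint eigenvalues up to scale. This agrees with the separation of variables of \cite{NT}, which covers the periodic chain for odd $N$ only. For even $N$ the equations (\ref{xyz}) need not suffice: at $N=2$ every $H$ satisfies them with some $C$. Theorem \ref{main} supplies the missing condition. The Lax matrix must have a factorization in which $A^{N/2}$ and $B^{N/2}$ are unipotent up to sign.

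\end{document}
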